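\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\veczero}{\mathbf0}
\newcommand{\vecone}{\mathbf1}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcm}{lcm}

\title{Matching Integer Programs with Large Additional Columns\\and Few Additional Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider integer linear programs (ILPs) that become generalized matching problems, in which every column has $1$-norm at most $2$, once $p$ columns and $h$ rows are deleted. Lassota and Ligthart proved that such ILPs are fixed-parameter tractable (FPT) in $p$ when $h=0$. For general $h$, they gave a randomized algorithm with exponent $\O((p+h)^2)$ that needs the whole constraint matrix in unary.

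We obtain three results: (i) a randomized algorithm with exponent $\O(h(p+h))$ in which the $p$ additional columns may be encoded in binary, so that one bound contains both earlier results; (ii) a deterministic reduction that removes the additional columns, with exponent $\O(ph)$ and for any binary objective; (iii) a randomized FPT algorithm in $p+q$ when the additional rows are a fixed number of congruences modulo $q$. As in the earlier randomized algorithm, (i) and (iii) take the costs of the matching variables in unary. Known methods for large additional columns make the value function convex on residue classes, which in our setting requires an exponential modulus. We show that a much smaller modulus suffices for a weaker property: at every non-optimal point in the residue class of the optimum, a convex relaxation yields a cut that retains the optimum. A cutting plane method that only queries such points is then forced to query the optimum itself.
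\end{abstract}

\section{Introduction}

This paper concerns integer linear programs (ILPs) that are a few columns and rows away from a matching problem. For an integer matrix $M$, let $\|M\|_1$ be the largest $1$-norm of a column. An ILP whose constraint matrix satisfies $\|M\|_1\le2$ is a \emph{generalized matching problem}. Its rows can be read as vertices and its columns as signed edges, and minimum cost flows and $b$-matchings are special cases.

\begin{theorem}[Theorem 36.1 in~\cite{Sch03}]\label{thm:matching}
If $\|M\|_1\le2$, then $\min\{c^\top x\mid Mx=b,\ l\le x\le u,\ x\in\Z^n\}$ can be solved in polynomial time.
\end{theorem}

Lassota and Ligthart~\cite{LL25} asked how much of this tractability survives when $p$ arbitrary variables and $h$ arbitrary constraints are added. In their notation, the problem is
\begin{equation}
\begin{aligned}
\min\bigl\{a^\top y+c^\top x\bigm\vert{}&Cy+Wx=d,\ Ty+Mx=b,\\
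&e\le y\le g,\ l\le x\le u,\ (y,x)\in\Z^{p+n}\bigr\},
\end{aligned}
\tag{M}\label{ilp:M}
\end{equation}
where $C\in\Z^{h\times p}$, $W\in\Z^{h\times n}$, $T\in\Z^{m\times p}$, and $M\in\Z^{m\times n}$ satisfies $\|M\|_1\le2$. All data are integral, except that bounds may be infinite. The case $h=0$ is called ILP~(T) and the case $p=0$ is called ILP~(W). Their two algorithmic results are as follows.

\begin{theorem}[Theorems 2 and 3 in~\cite{LL25}]\label{thm:LL}\leavevmode
\begin{enumerate}
\item[(a)] ILP~(T) is FPT parameterized by $p$.
\item[(b)] If the entries of $C$, $T$ and $W$ are at most $\bar\Delta$ in absolute value, then a randomized algorithm solves ILP~\eqref{ilp:M} with
\[
\|c\|_\infty^{\O(1)}\cdot n^{\O(p+h)}\cdot(\bar\Delta(m+h))^{\O((p+h)^2)}
\]
arithmetic operations on numbers of polynomial encoding length.
\end{enumerate}
\end{theorem}

Two restrictions in (b) are unavoidable under standard assumptions. The block $W$ must have small entries, since one row already expresses subset sum, and the exponent must grow with $h$, since ILP~(W) is W[1]-hard in $h$~\cite{LL25}. No such reason is known for the treatment of the columns. Part (a) accepts any $T$ in binary, yet one additional row forces us to use part (b), which needs $T$ in unary and has an exponent quadratic in $p$. This loss is built into the method of (b). It enumerates the values of $y$ near an optimum of the linear relaxation, and the integer optimum can be at distance $\Omega(m(\bar\Delta m)^{p+h})$ for fixed $p$ and $h$~\cite{LL25}.

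Large entries in a few columns have received much attention in block-structured integer programming. Cslovjecsek et al.~\cite{CKLPP24} introduced the strategy of guessing $y$ modulo a suitable integer, after which the remaining variables impose a convex condition on $y$. Eisenbrand and Rothvoss~\cite{ER26} and Ligthart~\cite{Lig26} developed this idea further. It recently led to FPT algorithms for 4-block integer programming, found independently by Jansen, Ohnesorge and Wambsganz~\cite{JOW26} and by Kouteck\'y, Lassota and Ligthart~\cite{KLL26}. These algorithms allow additional rows together with large additional columns, but they require $M$ to be block diagonal with small blocks. Moreover, the modulus in~\cite{KLL26} is exponential in the entries of $W$ and doubly exponential in $h$. Proposition~\ref{prop:period} below shows that convexity on residue classes needs an exponential modulus already for $p=h=1$.

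On the side of the rows, ILP~(W) contains the exact matching problem~\cite{PY82}, which has a randomized polynomial time algorithm~\cite{MVV87}. A deterministic polynomial time algorithm for bipartite graphs has been announced by Du~\cite{Du26}, and a deterministic subexponential one for general graphs by Goel~\cite{Goe26}. In the case $p=m=0$, Chen, Mao and Zhang~\cite{CMZ26} recently obtained an exponent that is linear in $h$. We do not compete with their bound in that case.

\subsection{Contributions}

Throughout, $L$ is the binary encoding length of the instance, and $\Delta\ge1$ bounds the absolute values of the entries of $W$ \emph{only}. In running times, we read $\|c\|_\infty$ as $1$ if $c=\veczero$. Randomized algorithms succeed with probability at least $2/3$. Our main result closes the gap between the two parts of Theorem~\ref{thm:LL}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
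A randomized algorithm solves ILP~\eqref{ilp:M} in time
\[
p^{\O(p)}\cdot(\Delta(m+h))^{\O(h(p+h))}\cdot(\|c\|_\infty L)^{\O(1)}.
\]
For $h=0$, the algorithm is deterministic and takes time $p^{\O(p)}L^{\O(1)}$.
\end{restatable}

At $h=0$, this recovers Theorem~\ref{thm:LL}(a). Compared with Theorem~\ref{thm:LL}(b), which also carries a factor $L^{\O(1)}$ when bit operations are counted, there are three gains. First, $C$ and $T$ are arbitrary binary matrices. To our knowledge, no polynomial time algorithm was known for this case with fixed $p,h\ge1$, even for $p=2$ and $h=1$. Second, the exponent is linear in $p$ instead of quadratic. Third, the factor $n^{\O(p+h)}$ is replaced by a fixed polynomial.

The main step removes the additional columns. It uses neither randomness nor a bound on the objective.

\begin{restatable}{theorem}{thmlist}\label{thm:list}
Given an instance of ILP~\eqref{ilp:M} with finite bounds, one can deterministically compute in time
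\[
p^{\O(p)}\cdot(\Delta(m+h))^{\O(ph)}\cdot L^{\O(1)}
\]
a list of integer points in $[e,g]$ that contains the $y$-part of an optimal solution whenever the instance is feasible.
\end{restatable}

In both theorems, $m$ may be replaced by the largest number of rows in a connected component of $M$. For 4-block programs whose diagonal blocks have column norms at most $2$, removing the global variables therefore takes time single exponential in the number of global constraints.

If the additional rows are congruences, the same proof keeps $p$ out of the exponent of the instance size. This extends the FPT result of Theorem~\ref{thm:LL}(a) to, for example, parity constrained matchings with unary costs.

\begin{restatable}{corollary}{corcongruence}\label{cor:congruence}
ILP~(T) with $h'$ additional constraints $C'y+W'x\equiv d'\pmod q$, where $q\ge2$, can be solved by a randomized algorithm in time
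\[
(pq^{h'})^{\O(p)}\cdot(q(m+h'))^{\O(h'^2)}\cdot(\|c\|_\infty L)^{\O(1)}.
\]
\end{restatable}

The new idea is that convexity on a residue class can be traded for valid cuts on that class (Lemmata~\ref{lemma:cut} and~\ref{lemma:exchange}). The other ingredients adapt known techniques, which we credit where they are used.

\section{Technical Overview}\label{sec:overview}

We explain the main ideas and state the lemmata whose proofs occupy the later sections. All bounds are assumed to be finite until the proof of Theorem~\ref{thm:main}. We write $[N]=\{1,\dots,N\}$ and fix
\[
\kappa:=2m+1,\qquad\delta:=h^2\Delta\kappa,\qquad Q:=(4h\delta+1)^h.
\]
In particular, $Q=1$ if $h=0$.

\subsection{Rebalancing generalized matchings}

Our structural arguments redistribute a vector among several integer points without changing their sum. The next lemma says that this can make the points agree exactly under $M$ and approximately under $W$, provided that their parities agree.

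\begin{restatable}{lemma}{lemmarebalance}\label{lemma:rebalance}
Let $B\subseteq\R^n$ be a bounded box, $\beta\in\Z^m$, and $x^{(1)},\dots,x^{(N)}\in B\cap\Z^n$. Suppose that $Mx^{(i)}\equiv\beta\pmod2$ for all $i$ and that $\sum_iMx^{(i)}=N\beta$. Then there are $\tilde x^{(1)},\dots,\tilde x^{(N)}\in B\cap\Z^n$ with $\sum_i\tilde x^{(i)}=\sum_ix^{(i)}$ such that, for all $i,j\in[N]$,
\[
M\tilde x^{(i)}=\beta\qquad\text{and}\qquad\|W(\tilde x^{(i)}-\tilde x^{(j)})\|_\infty\le\delta.
\]
\end{restatable}

The first conclusion is the lattice-convexity of $b$-matchings from~\cite{LL25}, stated here with signs and capacities. The second conclusion is what lets us handle additional rows. Section~\ref{sec:rebalance} contains the proof.

\subsection{Few arbitrary variables}

For $h=0$, the optimal cost of completing a given $y$ is convex on each residue class modulo $2$~\cite{LL25}. One additional row destroys this property for every modulus of polynomial size.

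\begin{restatable}{proposition}{propperiod}\label{prop:period}
Let $U=\lcm(1,\dots,\Delta)\ge2^{\Delta-1}$ and
\[
F(y)=\min\Bigl\{\sum_{j\in[\Delta]}j^2x_j\Bigm\vert\sum_{j\in[\Delta]}jx_j=y,\ \veczero\le x\le U\vecone,\ x\in\Z^\Delta\Bigr\}.
\]
For every positive integer $q<U$, there is a residue class modulo $q$ on which $F$ is not convex.
\end{restatable}

We therefore never evaluate the true cost while searching for $y$. Instead, we use a convex relaxation that enforces the additional rows only on average.

\begin{definition}\label{def:relaxation}
For $\rho\in\{0,1\}^m$, let $X_\rho=\{x\in\Z^n\mid l\le x\le u,\ Mx\equiv\rho\pmod2\}$ and
\[
K_\rho=\bigl\{(y,x)\in\R^p\times\conv X_\rho\bigm\vert e\le y\le g,\ Cy+Wx=d,\ Ty+Mx=b\bigr\}.
\]
\end{definition}

Let $(y^*,x^*)$ be optimal, and consider a best point of the relaxation above $y'=y^*+Qv$, where $v$ is even and nonzero. Lemma~\ref{lemma:rebalance} splits the way from $(y^*,x^*)$ to this point into $Q$ integral steps. Each step advances $y$ by $v$, respects the matching constraints and violates the additional rows only slightly. As $Q$ is large, the violations of some steps cancel. These steps can be applied to $(y^*,x^*)$, so they increase the cost if $y^*$ is unique. Undoing them then improves the relaxed point. Hence the relaxation decreases from $y'$ in the direction of $y^*$, and this information can be turned into a cut.

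\begin{restatable}{lemma}{lemmacut}\label{lemma:cut}
Given an integer point $y'\in[e,g]$, one can compute in polynomial time a vector $\gamma(y')\in\Z^p$ with the following property. If ILP~\eqref{ilp:M} is feasible, all its optimal solutions have the same $y$-part $y^*$, and $y'\ne y^*$ satisfies $y'\equiv y^*\pmod{2Q}$, then
\[
\gamma(y')^\top y^*<\gamma(y')^\top y'.
\]
\end{restatable}

We do not claim that $y^*$ minimizes the relaxation on its class, and we have no guarantee for cuts at points outside the class. Nevertheless, if a sequence of cuts at points of the class removes $y^*$, then one of them was made at $y^*$. It remains to remove all candidates with few queries.

\begin{restatable}{lemma}{lemmasearch}\label{lemma:search}
Let $R\in\Z_{\ge1}$ and $t\in\Z^p$. Suppose that an oracle returns an arbitrary vector $\gamma(y')\in\Z^p$ for each $y'\in[e,g]\cap(t+R\Z^p)$. One can adaptively choose $p^{\O(p)}\log(\|g-e\|_\infty+2)$ queries such that every
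\[
y\in[e,g]\cap\bigl(t+(p+1)R\Z^p\bigr)
\]
satisfies $\gamma(y')^\top y\ge\gamma(y')^\top y'$ for some queried $y'$. The running time is $p^{\O(p)}$ times a polynomial in the encoding lengths of $e,g,t,R$ and of the longest answer.
\end{restatable}

Running this search for every $t$ modulo $2Q(p+1)$ and listing all queries gives Theorem~\ref{thm:list}. The details are in Section~\ref{sec:variables}.

\subsection{Few arbitrary variables and constraints}

Each entry of the list leaves an instance of ILP~(W). Solving it directly by Theorem~\ref{thm:LL}(b) would cost a factor $n^{\O(h)}$. We avoid this with a proximity bound in the $1$-norm that does not depend on $n$.

\begin{restatable}{lemma}{lemmaproximity}\label{lemma:proximity}
Consider a feasible instance of ILP~(W) with $h\ge1$. Let $x'$ be an optimal vertex of $K_\rho$ for $\rho=b\bmod2$, and let $\hat x$ be obtained by rounding each entry of $x'$ to a nearest integer. Then $\|\hat x-x'\|_1\le h\kappa$, and some optimal solution $x^*$ satisfies $\|x^*-\hat x\|_1\le(Q+2h)\kappa$.
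\end{restatable}

Within this distance, the $h$ rows can be merged into one row with coefficients of size $(\Delta(m+h))^{\O(h^2)}$. Thus we need Theorem~\ref{thm:LL}(b) only for $p=0$ and $h=1$. Section~\ref{sec:mixed} carries this out.

\section{Rebalancing generalized matchings}\label{sec:rebalance}

We write $z\sqsubseteq s$ if $z_js_j\ge0$ and $|z_j|\le|s_j|$ for all $j$. Let $x,x'$ be integer points, $s=x-x'$, and let $z\sqsubseteq s$ be integral. To \emph{transfer} $z$ is to replace $(x,x')$ by $(x-z,x'+z)$. A transfer preserves the sum, and the new points lie in every box that contains the old ones. By the parallelogram law, for any matrix $A$ it changes $\|Ax\|_2^2+\|Ax'\|_2^2$ by
\begin{equation}\label{eq:transfer}
\tfrac12\bigl(\|A(s-2z)\|_2^2-\|As\|_2^2\bigr).
\end{equation}

We use two known results. The first is the Graver basis bound of Berndt, Mnich and Stamm, combined with the standard conformal decomposition into Graver elements.

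\begin{theorem}[Consequence of Theorem 13 in~\cite{BMS24}]\label{thm:graver}
If $\|M\|_1\le2$, then every $s\in\Z^n$ with $Ms=\veczero$ is a sum of nonzero integer vectors $f^{(k)}\sqsubseteq s$ with $Mf^{(k)}=\veczero$ and $\|f^{(k)}\|_1\le\kappa$.
\end{theorem}

Every partial sum $z$ of such a decomposition satisfies $z\sqsubseteq s$. This theorem is the only source of the dependence on $m$ in $Q$ and in Lemma~\ref{lemma:proximity}. It can be applied to each connected component of $M$ separately, which justifies the remark after Theorem~\ref{thm:list}.

\begin{theorem}[Steinitz lemma~\cite{GS80}]\label{thm:steinitz}
Vectors in $\R^h$ that sum to zero and have $\infty$-norm at most $\alpha$ can be ordered so that every prefix sum has $\infty$-norm at most $h\alpha$.
\end{theorem}

We apply it in the manner of Eisenbrand and Weismantel~\cite{EW20}.

\begin{lemma}\label{lemma:zerosum}
Let $w^{(1)},\dots,w^{(\ell)}\in\Z^h$ with $\ell\ge Q$. If these vectors and their sum all have $\infty$-norm at most $2\delta$, then $\sum_{i\in I}w^{(i)}=\veczero$ for some nonempty $I\subseteq[\ell]$.
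\end{lemma}

\begin{proof}
The case $h=0$ is trivial. Otherwise, append $w^{(0)}=-\sum_{i\in[\ell]}w^{(i)}$ and order the $\ell+1$ vectors by Theorem~\ref{thm:steinitz}. The prefix sums of lengths $0,\dots,\ell$ lie in $[-2h\delta,2h\delta]^h$, which has exactly $Q$ integer points. Hence two of them coincide. This partitions the $\ell+1$ vectors into two nonempty parts with sum zero, and one part avoids $w^{(0)}$.
\end{proof}

To equalize the images under $M$, we need transfers that respect parity. The following cycle argument is due to Lassota and Ligthart~\cite{LL25}, who build on Kobayashi~\cite{Kob23}. We prove it directly for all matrices with $\|M\|_1\le2$.

\begin{lemma}\label{lemma:evenstep}
Let $s\in\Z^n$ satisfy $Ms\in2\Z^m$ and $(Ms)_{i^*}\ne0$. Then there is an integer vector $z\sqsubseteq s$ with $Mz\in\{-2,0,2\}^m$, $Mz\sqsubseteq Ms$ and $(Mz)_{i^*}\ne0$.
\end{lemma}

\begin{proof}
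Write $s$ as a sum of $\|s\|_1$ signed unit vectors. Each summand $f$ satisfies $f\sqsubseteq s$ and $\|Mf\|_1\le2$. While there are summands $f,f'$ and a row $i$ with $(Mf)_i>0>(Mf')_i$, replace them by $f+f'$. Both properties persist, because $\|M(f+f')\|_1\le2+2-2$. At the end, the vectors $Mf$ have compatible signs and sum to $Ms$.

Form a multigraph on $\{0\}\cup[m]$ with one edge for each summand $f$ with $Mf\ne\veczero$. The edge has $|(Mf)_i|$ ends at each $i\in[m]$, and its second end is at $0$ if $\|Mf\|_1=1$. Every $i\in[m]$ has even degree $|(Ms)_i|$, so the degree of $0$ is even too. Thus the non-isolated vertex $i^*$ lies on a cycle, which may be a loop or a pair of parallel edges. Let $z$ be the sum of the summands on this cycle. Then $|(Mz)_i|$ equals $2$ on the cycle and $0$ elsewhere, and the signs agree with $Ms$.
\end{proof}

\lemmarebalance*

\begin{proof}
We first equalize under $M$ and then under $W$.

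\emph{Equalizing under $M$.} Among the finitely many $N$-tuples that satisfy the hypotheses and have the given sum, choose one minimizing $\sum_i\|Mx^{(i)}\|_2^2$. Suppose that some $Mx^{(i)}$ differs from $\beta$ in row $i^*$. By the assumptions on the average and the parity, the tuple contains points $x,x'$ with $(Mx)_{i^*}\ge\beta_{i^*}+2$ and $(Mx')_{i^*}\le\beta_{i^*}-2$. Apply Lemma~\ref{lemma:evenstep} to $s=x-x'$ and transfer the resulting $z$. This preserves the hypotheses. In each row $i$ with $(Mz)_i\ne0$, we have $|(Ms)_i|\ge2$ and
\[
|(M(s-2z))_i|=\bigl||(Ms)_i|-4\bigr|\le|(Ms)_i|.
\]
The inequality is strict for $i=i^*$, where $|(Ms)_{i^*}|\ge4$. By~\eqref{eq:transfer}, this contradicts minimality. So $Mx^{(i)}=\beta$ for all $i$.

\emph{Equalizing under $W$.} Among the $N$-tuples in $B\cap\Z^n$ with the given sum and with $Mx^{(i)}=\beta$ for all $i$, choose one minimizing $\sum_i\|Wx^{(i)}\|_2^2$. Let $s$ be the difference of two of its points, and write $s=\sum_{k\in[\ell]}f^{(k)}$ by Theorem~\ref{thm:graver}. The polytope
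\[
\Bigl\{\lambda\in[0,1]^\ell\Bigm\vert\sum_{k\in[\ell]}\lambda_kWf^{(k)}=\tfrac12Ws\Bigr\}
\]
contains $\tfrac12\vecone$, so it has a vertex, and a vertex has at most $h$ fractional entries. Rounding them to nearest integers gives a partial sum $z$ with $\|W(s-2z)\|_\infty\le h\Delta\kappa$. Transferring $z$ is allowed, so minimality and~\eqref{eq:transfer} give
\[
\|Ws\|_\infty\le\|Ws\|_2\le\|W(s-2z)\|_2\le h^{3/2}\Delta\kappa\le\delta.\qedhere
\]
\end{proof}

\section{Few arbitrary variables}\label{sec:variables}

In this section, we prove Theorem~\ref{thm:list}. We construct the cuts, describe the search, and then combine the two.

\subsection{Valid cuts on the residue class of the optimum}

The heart of the proof is an exchange between an integral solution and a point of the relaxation.

\begin{lemma}\label{lemma:exchange}
Let $(y^*,x^*)$ be feasible for ILP~\eqref{ilp:M} and let $\rho=(b-Ty^*)\bmod2$. Let $(y',x')\in K_\rho$, where $y'=y^*+Qv$ for some $v\in2\Z^p$, and $x'$ is the average of $N$ not necessarily distinct points of $X_\rho$. Then there are $k\in[Q]$ and $z\in\Z^n$ such that
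\begin{itemize}
\item $(y^*,x^*)+(kv,z)$ is feasible for ILP~\eqref{ilp:M},
\item $(y',x')-\frac1N(kv,z)\in K_\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{An integer point close to $x'$.} We have $Mx'=b-Ty'\equiv\rho\pmod2$. Apply Lemma~\ref{lemma:rebalance} to the $N$ given points with $B=[l,u]$ and $\beta=b-Ty'$. This writes $x'$ as the average of points $x^{(1)},\dots,x^{(N)}\in X_\rho$ with $Mx^{(i)}=b-Ty'$ whose images under $W$ are pairwise within distance $\delta$. In particular,
\begin{equation}\label{eq:close}
\|W(x^{(1)}-x')\|_\infty\le\delta.
\end{equation}

\emph{Splitting into $Q$ steps.} Let $s=x^{(1)}-x^*$, so that $Ms=-QTv$. Apply Lemma~\ref{lemma:rebalance} again, now to the $Q$ points $s,\veczero,\dots,\veczero$ with $B=\{z\mid z\sqsubseteq s\}$ and $\beta=-Tv$. The parity hypothesis holds because $v$ is even. We obtain integer vectors $z^{(1)},\dots,z^{(Q)}\sqsubseteq s$ with sum $s$ such that $Tv+Mz^{(i)}=\veczero$, and such that the vectors
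\[
w^{(i)}:=Cv+Wz^{(i)}\in\Z^h
\]
are pairwise within distance $\delta$.

\emph{Cancelling the violations.} Both $(y^*,x^*)$ and $(y',x')$ satisfy the additional rows. Therefore
\[
\sum_{i\in[Q]}w^{(i)}=C(y'-y^*)+W(x^{(1)}-x^*)=W(x^{(1)}-x'),
\]
which has norm at most $\delta$ by~\eqref{eq:close}. Each $w^{(i)}$ is within $\delta$ of the average, so $\|w^{(i)}\|_\infty\le\delta+\delta/Q\le2\delta$. Lemma~\ref{lemma:zerosum} gives a nonempty $I\subseteq[Q]$ with $\sum_{i\in I}w^{(i)}=\veczero$. Set $k=|I|$ and $z=\sum_{i\in I}z^{(i)}$. Then $z\sqsubseteq s$ and
\begin{equation}\label{eq:kernel}
C(kv)+Wz=\veczero,\qquad T(kv)+Mz=\veczero.
\end{equation}

\emph{Feasibility.} By~\eqref{eq:kernel}, both points in the statement satisfy all equations. Their $y$-parts lie on the segment between $y^*$ and $y'$, and hence in $[e,g]$. Since $z\sqsubseteq s$, both $x^*+z$ and $x^{(1)}-z$ lie in $[l,u]$. This proves the first assertion. As $Mz=-kTv$ is even, we also have $x^{(1)}-z\in X_\rho$. Thus $x'-z/N$, the average of $x^{(1)}-z,x^{(2)},\dots,x^{(N)}$, lies in $\conv X_\rho$. This proves the second assertion.
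\end{proof}

To compute with $K_\rho$, we use the ellipsoid method, as is done for a related polyhedron in~\cite{LL25}. For a rational polytope whose vertices or defining inequalities have known polynomial encoding length, linear optimization and separation are polynomially equivalent~\cite[Theorem 6.4.9]{GLS88}. Given either oracle, a rational point of the polytope can be written as a convex combination of vertices in polynomial time~\cite[Theorem 6.5.11]{GLS88}.

Linear optimization over $X_\rho$ is a generalized matching problem, because the parity condition can be written as $Mx-2s=\rho$ with $s\in\Z^m$. By Theorem~\ref{thm:matching}, we can therefore optimize and separate over $\conv X_\rho$. Adding explicit constraints preserves separation, and projecting preserves optimization. Both operations preserve polynomial bounds on the encoding lengths. Consequently, we can optimize and separate in polynomial time over $K_\rho$, over its intersections with explicit constraints, and over their projections.

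\lemmacut*

\begin{proof}
Let $\rho=(b-Ty')\bmod2$ and compute
\[
\varphi=\min\{a^\top y'+c^\top x\mid(y',x)\in K_\rho\}.
\]
If this program is infeasible, let $Y$ be the projection of $K_\rho$ onto the $y$-coordinates. Otherwise, compute an optimal $x'$ and write it as a rational convex combination of points of $X_\rho$. Let $N$ be the least common denominator of the multipliers, which has polynomial encoding length, and let
\[
Y=\bigl\{y\bigm\vert\exists x\colon(y,x)\in K_\rho,\ a^\top y+c^\top x\le\varphi-\tfrac1N\bigr\}.
\]
In both cases, $y'\notin Y$. Separation gives an integer vector $\gamma=\gamma(y')$ with $\gamma^\top y<\gamma^\top y'$ for all $y\in Y$. If $Y$ is empty, we take $\gamma=\veczero$.

Now let $(y^*,x^*)$ be optimal and suppose that the hypotheses of the lemma hold. Then $y'=y^*+Qv$ for a nonzero $v\in2\Z^p$, and $\rho=(b-Ty^*)\bmod2$. Hence $(y^*,x^*)\in K_\rho$. In the infeasible case, this gives $y^*\in Y$ and we are done.

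In the feasible case, $x'$ is an average of $N$ points of $X_\rho$, so Lemma~\ref{lemma:exchange} provides $k$ and $z$. The solution $(y^*+kv,x^*+z)$ is feasible and its $y$-part is not $y^*$. It is therefore not optimal, and integrality gives $a^\top(kv)+c^\top z\ge1$. The point $(y',x')-\frac1N(kv,z)$ of $K_\rho$ thus has cost at most $\varphi-\frac1N$. This shows that $y'-\frac kNv\in Y$, so $\gamma^\top v>0$. We conclude that $\gamma^\top(y^*-y')=-Q\gamma^\top v<0$.
\end{proof}

The number $N$ may be exponentially large. The $N$ points of Lemma~\ref{lemma:exchange} occur only in the analysis.

\subsection{A cutting plane search on a residue class}

Our search is of the kind used in integer convex minimization~\cite{OWW12,BO17}, with a large simplex computed as in Lenstra's algorithm~\cite{Len83}. The queries must be both deep and in the prescribed class. We achieve this by taking the candidates from a sparser class. Dadush, Eisenbrand and Rothvoss~\cite{DER23} use residues modulo a multiple of the dimension plus one in a related way.

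\lemmasearch*

\begin{proof}
We maintain the set $Z$ of points $y\in[e,g]\cap(t+(p+1)R\Z^p)$ that satisfy $\gamma(y')^\top y\le\gamma(y')^\top y'-1$ for all previous queries $y'$. We stop when $Z$ is empty, which is the required conclusion. Optimizing a linear function over $Z$ is an ILP in $p$ variables, and takes $p^{\O(p)}$ times a polynomial in the size of its description~\cite{Kan87}.

Let $U=\|g-e\|_\infty+2$. For $1\le r\le p$, an $r$-dimensional polytope in $[e,g]$ with integer vertices has $r$-dimensional volume between $1/r!$ and $(pU)^r$. The logarithm of the ratio of these bounds is $\O(p\log(pU))$.

\emph{Choosing the query.} We first find affinely independent points $s^{(0)},\dots,s^{(r)}\in Z$ whose affine hull contains $Z$. To do so, start with any point of $Z$. Maximize and minimize over $Z$ the left-hand side of each equation of the current affine hull, and add a point whenever one outside the hull is found.

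Let $\Sigma$ be the simplex spanned by these points. Maximize and minimize each barycentric coordinate of $\Sigma$ over $Z$. If the $i$-th coordinate of a point of $Z$ exceeds $2$ in absolute value, replace $s^{(i)}$ by this point and repeat. Each replacement more than doubles the volume of $\Sigma$, so there are $\O(p\log(pU))$ replacements. Afterwards, all barycentric coordinates are at least $-2$ on $Z$. Hence $\conv Z$ lies in a copy of $\Sigma$ scaled by $2r+3$. We query
\[
y'=s^{(0)}+\frac1{p+1}\sum_{i\in[r]}\bigl(s^{(i)}-s^{(0)}\bigr).
\]
All barycentric coordinates of $y'$ are at least $1/(p+1)$, so $y'\in\Sigma\subseteq[e,g]$. Also, $y'\in t+R\Z^p$, because $s^{(i)}-s^{(0)}\in(p+1)R\Z^p$.

\emph{Progress.} If $r=0$, then $Z=\{y'\}$ and the query empties $Z$. Otherwise, let $s^{(j)}$ be a vertex of $\Sigma$ minimizing $\gamma(y')^\top s^{(j)}$, and consider
\[
\Sigma'=y'+\tfrac1{p+1}\bigl(\Sigma-s^{(j)}\bigr).
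\]
By the bound on the barycentric coordinates of $y'$, we have $\Sigma'\subseteq\Sigma\subseteq\conv Z$. Every $y\in\Sigma'$ satisfies $\gamma(y')^\top y\ge\gamma(y')^\top y'$, so $\Sigma'$ is disjoint from the convex hull of the updated set $Z$. The $r$-dimensional volume of $\conv Z$ therefore loses at least a fraction
\[
\eta=\bigl((p+1)(2p+3)\bigr)^{-p}.
\]
After $\O(\eta^{-1}p\log(pU))$ queries, the dimension of $Z$ has dropped. This happens at most $p+1$ times, which gives the bound on the number of queries. The same bound applies to the number of cuts in the description of $Z$, and the running time follows.
\end{proof}

\subsection{Computing the list}

\thmlist*

\begin{proof}
We may assume that $p\ge1$ and $e\le g$. We first make the optimal $y$ unique. Let $\Lambda=\|g-e\|_\infty+1$ and replace the objective by
\[
\Lambda^p(a^\top y+c^\top x)+\sum_{i\in[p]}\Lambda^{i-1}y_i.
\]
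On the integer points of $[e,g]$, the last sum is injective and varies by less than $\Lambda^p$. Hence all optimal solutions for the new objective are optimal for the old one and share the same $y$-part $y^*$. The encoding length remains polynomial.

For each $t\in\{0,\dots,2Q(p+1)-1\}^p$, run the search of Lemma~\ref{lemma:search} with $R=2Q$ and with the vectors $\gamma(y')$ of Lemma~\ref{lemma:cut}. Output all queried points. The running time is $(2Q(p+1))^p\cdot p^{\O(p)}L^{\O(1)}$, which is within the claimed bound as $Q=(4h^3\Delta(2m+1)+1)^h$.

Suppose that the instance is feasible, and consider the run with $t\equiv y^*\pmod{2Q(p+1)}$. By Lemma~\ref{lemma:search}, some query $y'$ of this run satisfies $\gamma(y')^\top y^*\ge\gamma(y')^\top y'$. Since $y'\equiv y^*\pmod{2Q}$, Lemma~\ref{lemma:cut} forces $y'=y^*$.
\end{proof}

For $p=h=1$ and $m=0$, this algorithm tries $\O(\Delta)$ residue classes. We now verify that convexity on residue classes would require exponentially many.

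\propperiod*

\begin{proof}
As $q<U$, some $j\in[\Delta]$ does not divide $q$. Let $y_0=U\sum_{i<j}i$. The variable $x_i$ costs $i$ per unit of its contribution to $y$. So for $y\in[y_0,y_0+jU]$, the linear relaxation has the unique optimum with $x_i=U$ for $i<j$, with $x_j=(y-y_0)/j$, and with $x_i=0$ for $i>j$. Its value is affine on this interval. The optimum is integral at $y_0$ and $y_0+jq$, but not at $y_0+q$. Thus $F(y_0+q)$ lies strictly above the chord of $F$ between $y_0$ and $y_0+jq$.
\end{proof}

\section{Few arbitrary variables and constraints}\label{sec:mixed}

It remains to solve the instances of ILP~(W) that result from fixing $y$.

\subsection{Proximity in the 1-norm}

We compare with a relaxation over an integer hull, as Cslovjecsek et al.~\cite{CEHRW21} do for $n$-fold programs. The second half of the proof follows the pattern of~\cite{EW20}.

\lemmaproximity*

\begin{proof}
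Let $X=\{x\in\Z^n\mid Mx=b,\ l\le x\le u\}$. The vertex $x'$ is rational, so it is an average of $N$ points of $X_\rho$ for some $N$. By Lemma~\ref{lemma:rebalance}, it is also an average of points $x^{(1)},\dots,x^{(N)}\in X$. Choose these to minimize $\sum_i\|x^{(i)}\|_2^2$.

\emph{The points $x^{(i)}$ are close to each other.} Decompose $s=x^{(i)}-x^{(j)}=\sum_{k\in[\ell]}f^{(k)}$ by Theorem~\ref{thm:graver}. If the supports of $f^{(k)}$ and another summand met, then $\|s-2f^{(k)}\|_2<\|s\|_2$, and transferring $f^{(k)}$ would contradict minimality by~\eqref{eq:transfer}. So the summands have disjoint supports and are linearly independent.

Since $x^{(i)}-f^{(k)}$ and $x^{(j)}+f^{(k)}$ lie in $X$, both points $x'\pm f^{(k)}/N$ lie in $\conv X$. If $\ell>h$, then some nonzero linear combination $z$ of the summands satisfies $Wz=\veczero$. Then $x'\pm\varepsilon z\in K_\rho$ for small $\varepsilon>0$, which is impossible for a vertex. Hence $\ell\le h$ and $\|s\|_1\le h\kappa$. By averaging and by the choice of $\hat x$, we obtain
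\[
\|\hat x-x'\|_1\le\|x^{(1)}-x'\|_1\le h\kappa.
\]

\emph{An optimal solution is close to $x^{(1)}$.} Let $x^*$ be an optimal solution that minimizes $\|x^{(1)}-x^*\|_1$, and decompose $x^{(1)}-x^*$ by Theorem~\ref{thm:graver}. Under $W$, each summand has norm at most $\Delta\kappa\le\delta$. The sum has image $W(x^{(1)}-x')$, of norm at most $h\Delta\kappa\le\delta$.

If there were $Q$ or more summands, Lemma~\ref{lemma:zerosum} would give a nonzero partial sum $z$ with $Wz=\veczero$ and $Mz=\veczero$. Then $x^{(1)}-z\in X$, so $x'-z/N\in K_\rho$, and the optimality of $x'$ gives $c^\top z\le0$. But now $x^*+z$ is an optimal solution closer to $x^{(1)}$, a contradiction. Therefore $\|x^{(1)}-x^*\|_1\le Q\kappa$, and the triangle inequality completes the proof.
\end{proof}

\subsection{A randomized slice-wise polynomial time algorithm}

We merge the rows by reading them as digits, as in~\cite{LL25}. One extra digit enforces the $1$-norm bound, which keeps the base independent of $n$.

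\begin{lemma}\label{lemma:onerow}
In deterministic polynomial time, an instance of ILP~(W) with finite bounds and $h\ge1$ can be reduced to an instance of ILP~(W) with $2n+1$ variables and one additional row. This row has entries of size $\O(\Delta(m+h))^{\O(h^2)}$, and $m$ and $\|c\|_\infty$ are unchanged.
\end{lemma}

\begin{proof}
Let $\rho=b\bmod2$. If $K_\rho$ is empty, the instance is infeasible. Otherwise, compute an optimal vertex $x'$ by lexicographic optimization and round it to $\hat x\in[l,u]$. Let $D=(Q+2h)\kappa$. By Lemma~\ref{lemma:proximity}, it suffices to optimize over the solutions with $\|x-\hat x\|_1\le D$.

Substitute $x=\hat x+x^+-x^-$ with $\veczero\le x^+\le u-\hat x$ and $\veczero\le x^-\le\hat x-l$, and add a variable $0\le s\le D$ of cost zero. The matching block becomes $(M,-M,\veczero)$. Define
\[
\sigma=\vecone^\top(x^++x^-)+s,\qquad\xi=W(x^+-x^-)+\Delta\sigma\vecone,\qquad\tau=d-W\hat x+\Delta D\vecone.
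\]
The solutions we are looking for are exactly those that can be represented with $\sigma=D$ and $\xi=\tau$. We always have $0\le\xi_i\le2\Delta\sigma$, so we report infeasibility unless $0\le\tau_i\le2\Delta D$ for all $i$. With $\Lambda=2\Delta D+1$, replace the additional rows by
\[
\sum_{i\in[h]}\Lambda^{i-1}\xi_i+\Lambda^h\sigma=\sum_{i\in[h]}\Lambda^{i-1}\tau_i+\Lambda^hD.
\]
The right-hand side is less than $\Lambda^h(D+1)$, so this equation implies $\sigma\le D$ and hence $\xi_i<\Lambda$. By the uniqueness of digits in base $\Lambda$, it is equivalent to $\sigma=D$ and $\xi=\tau$. It is linear in $(x^+,x^-,s)$ with coefficients between $0$ and $2\Lambda^h$, and $\Lambda=\O(\Delta(m+h))^{\O(h)}$.
\end{proof}

\thmmain*

\begin{proof}
If the linear relaxation is unbounded, then the ILP is either infeasible or unbounded along an improving ray of the relaxation. To decide which, it suffices to solve the ILP with zero objective. Otherwise, a feasible ILP has an optimal solution of polynomial encoding length~\cite[Section 17.1]{Sch86}. We may thus assume that all bounds are finite.

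Compute the list of Theorem~\ref{thm:list}. For each entry $y$, consider ILP~(W) with the original costs $c$ and with right-hand sides $d-Cy$ and $b-Ty$. If $h=0$, solve it by Theorem~\ref{thm:matching}. If $h\ge1$, apply Lemma~\ref{lemma:onerow} and then Theorem~\ref{thm:LL}(b) with no additional column and one additional row. This takes time
\[
(\Delta(m+h))^{\O(h^2)}\cdot(\|c\|_\infty L)^{\O(1)}
\]
per entry. Discard any answer that is not feasible, and return the best remaining pair $(y,x)$. Report infeasibility if none remains.

On an infeasible instance, the output is always correct. On a feasible instance, it is correct whenever the call for an optimal $y$ succeeds. Multiplying the length of the list by the time per entry gives the stated bound.
\end{proof}

\subsection{Congruence constraints}

\corcongruence*

\begin{proof}
Reduce $W'$ modulo $q$. With slack variables, the congruences become linear equations, so we may assume finite bounds as before. We repeat the proof of Theorem~\ref{thm:list} with $h=0$ and $Q:=q^{h'}$. Feasible solutions must now satisfy the congruences, while $K_\rho$ ignores them.

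Only the choice of $I$ in Lemma~\ref{lemma:exchange} changes. Among the $Q+1$ prefix sums of the vectors $C'v+W'z^{(i)}$ for $i\in[Q]$, two are congruent modulo $q$. We let $I$ be the interval between them. Then $C'(kv)+W'z\equiv\veczero\pmod q$, so $(y^*,x^*)+(kv,z)$ satisfies the congruences. The rest of that proof and the proof of Lemma~\ref{lemma:cut} apply unchanged.

We obtain a list in time $(pq^{h'})^{\O(p)}L^{\O(1)}$. For each entry, writing the congruences with slack variables gives an instance of ILP~(W) with $h'$ additional rows and $\Delta=q$. We solve it by Theorem~\ref{thm:main} with $p=0$ and return the best solution found.
\end{proof}

\section{Concluding notes and open problems}

We have shown that the additional columns of a matching ILP can be removed deterministically, whatever the size of their entries, at the cost of an exponent $\O(ph)$. The method needs valid cuts on one residue class rather than a convex value function.

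Theorem~\ref{thm:main} still uses randomness and takes $c$ in unary. Theorem~\ref{thm:list} and Lemma~\ref{lemma:onerow} have neither limitation, so both now reside entirely in the case $p=0$, $h=1$. With unary costs, that case is polynomially equivalent to exact matching~\cite{LL25}. A deterministic polynomial time algorithm for exact matching in general graphs would therefore derandomize Theorem~\ref{thm:main} with the same form of running time.

Two questions about the exponent remain open. First, is ILP~\eqref{ilp:M} FPT in $p$ for every fixed $h\ge1$ when $W$ and $c$ are unary? Corollary~\ref{cor:congruence} gives a positive answer for congruences with a bounded modulus, but we do not know the answer for a single equation. Second, can the term $h^2$ be lowered? The lower bound of~\cite{LL25} under the Exponential Time Hypothesis only excludes an exponent $o(h/\log h)$, and the result of~\cite{CMZ26} for $m=0$ suggests that a linear exponent may be possible.

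\end{document}
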